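\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\KN}{\mathsf{KN}}
\newcommand{\SSYT}{\mathsf{SSYT}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\rect}{\operatorname{\mathsf{rect}}}
\newcommand{\evac}{\operatorname{\mathsf{evac}}}
\newcommand{\rev}{\mathsf{reversal}}
\newcommand{\Jsp}{J_{\mathfrak{sp}(2n,\mathbb{C})}}
\newcommand{\lp}{\textnormal{\texttt{(}}}
\newcommand{\rp}{\textnormal{\texttt{)}}}
\newcommand{\bu}{{\bullet}}
\newcommand{\ci}{{\circ}}

\title[Symplectic cacti and virtualization by brackets]
{Symplectic cacti and virtualization by brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

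\begin{document}

\begin{abstract}
Azenhas, Tarighat Feller and Torres realized the action of the symplectic cactus group on Kashiwara--Nakashima tableaux through Baker's virtualization and through symplectic reversal. We give a short proof of their theorem, in which the virtualization is proved rather than quoted. A column is written as a word with brackets, and Baker's map records this word twice: once unchanged, and once with its unmatched opening brackets turned around. A single lemma then gives the virtual formulas, the reversal algorithm and the cactus relations. As an application, we recover their description of the symplectic Berenstein--Kirillov group as a proper quotient of the cactus group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{cactus group} entered crystal theory in the work of Henriques--Kamnitzer \cite{HK}, together with the Sch\"utzenberger--Lusztig involution, which turns a crystal upside down. For a semisimple Lie algebra $\mathfrak g$ with Dynkin diagram $I$, Halacheva \cite{Ha,HKRW} studied the group $J_{\mathfrak g}$ with one generator $s_J$ for each connected sub-diagram $J\subseteq I$ and relations
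\begin{align}
s_J^2&=1,\label{c1}\\
s_Js_K&=s_Ks_J &&\text{if $J$ and $K$ are disjoint and not joined by an edge},\label{c2}\\
s_Js_K&=s_{\theta_J(K)}s_J &&\text{if $K\subseteq J$}.\label{c3}
\end{align}
Here $\theta_J$ is the automorphism of $J$ given by $-w_0^J$, where $w_0^J$ is the longest element of the parabolic subgroup of $J$. She showed that $J_{\mathfrak g}$ acts on every normal crystal, with $s_J$ acting by the partial Sch\"utzenberger--Lusztig involution $\xi_J$. On semi-standard tableaux, $\xi_J$ is the \emph{reversal} \cite{BSS} of a skew subtableau.

Azenhas, Tarighat Feller and Torres \cite{ATT} computed this action on the Kashiwara--Nakashima tableaux of type $C_n$. With $E$ denoting Baker's embedding \cite{Ba} into tableaux of type $A_{2n-1}$, their main result \cite[Theorems 5 and 6]{ATT} is
\begin{align}
\xi_{[p,q]}&=E^{-1}\,\rev_{[p,q]}\,\rev_{[2n-q,2n-p]}\,E &&(1\le p\le q<n),\label{main1}\\
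\xi_{[p,n]}&=E^{-1}\,\rev_{[p,2n-p]}\,E &&(1\le p\le n).\label{main2}
\end{align}
They also compute $\xi_{[p,n]}$ by symplectic jeu de taquin \cite[Section 9.2]{ATT}. Their proofs take from Baker the fact that $E$ respects crystal operators and string lengths, and treat the two kinds of sub-diagram separately. The jeu de taquin algorithm relies on Santos' theorem on evacuation \cite{Sa} and on a tableau switching with three colors of auxiliary letters. Torres \cite{To} later proved the analogous statement for other foldings on Littelmann paths, starting from the virtualization theorem of Pan--Scrimshaw \cite{PS}; see also \cite{AGHT}. In each of these works a virtualization theorem, of a kind going back to Kashiwara \cite{Ka96}, is an input.

We prove all of the statements above for Kashiwara--Nakashima tableaux without such an input. In Section~\ref{sec:virt} we write a column as a pair $A\otimes D$ of subsets of $[n]$, and observe that the unbarred half of its image under $E$ is $A\otimes D$ itself, while the barred half is $R(A\otimes D)$, where $R$ turns unmatched brackets around. Baker's theorem then comes down to the three strings displayed in \eqref{strings} and a look at the last letter. In Section~\ref{sec:xi} one lemma transports $\xi_J$ along a map of crystals. Applied to $E$, to rectification and to $\xi_J$ itself, it proves the three parts of Theorem~\ref{thm:main} in Section~\ref{sec:action}. The theorems of Baker, Santos and Halacheva are obtained along the way, and no colored letters are needed. Section~\ref{sec:bk} contains the application to the Berenstein--Kirillov group.

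Several ingredients are borrowed. Up to conventions, the encoding of a column by a pair is that of Kwon's spinor model \cite{Kw,HeK}, where splitting is described by two-column jeu de taquin. The map $R$ is this jeu de taquin, in the form of the pairing rule of Nakayashiki--Yamada \cite{NY}, so Lemma~\ref{lem:R} is known. Okado--Schilling--Shimozono \cite{OSS} study virtual columns through duality and the combinatorial $R$-matrix. Lemma~\ref{lem:transport} isolates the comparison of highest and lowest elements used in \cite{HK,ATT,To}. Our contribution is the derivation of Baker's theorem from formula \eqref{psi}, and the resulting short route to the whole theorem.

\section{Basics}\label{sec:basics}

This section lists everything that the proof of Theorem~\ref{thm:main} takes from the literature.

\subsection{Normal crystals and Levi restrictions}
Our reference is \cite{BS}. A \emph{normal} crystal $\B$ is a disjoint union of crystals $\B(\lambda)$ of finite-dimensional irreducible representations. Its operators are $e_i,f_i$ and its string lengths are $\varepsilon_i,\varphi_i$. A \emph{strict morphism} is a map commuting with all $e_i$ and $f_i$, the value $0$ included. Strict morphisms preserve string lengths and are closed under tensor products.

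For any $J\subseteq I$, keeping only the arrows labeled in $J$ gives a normal crystal $\B_J$. Each of its components has exactly one $J$-highest element, from which it is generated by the $f_j$, and exactly one $J$-lowest element. There is a unique map $\xi_J$ that preserves every $J$-component and satisfies
\begin{equation}\label{xi}
\xi_Jf_j=e_{\theta_J(j)}\xi_J,\qquad \xi_Je_j=f_{\theta_J(j)}\xi_J\qquad(j\in J).
\end{equation}
It is an involution and exchanges the highest and lowest elements of each component \cite{HK}. If $J$ and $K$ are disjoint and not joined by an edge, a $(J\sqcup K)$-component is the product of a $J$-crystal and a $K$-crystal, each set of operators acting on its own factor. Hence
\begin{equation}\label{product}
\xi_{J\sqcup K}=\xi_J\xi_K=\xi_K\xi_J .
\end{equation}

\subsection{Words and tableaux}
Identify $\mathcal C_n=\{1<\dots<n<\bar n<\dots<\bar1\}$ with $[2n]$ by $\bar j=2n+1-j$. We mark objects of type $A_{2n-1}$ with a superscript $A$. On letters, for $i<n$,
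\[
f^A_i\colon i\mapsto i+1,\qquad f^A_{2n-i}\colon\overline{i+1}\mapsto\bar i,\qquad f_n^A\colon n\mapsto\bar n .
\]
In type $C_n$, the operator $f_i$ makes both of the first two changes, and $f_n$ makes the third.

On words we use the \emph{signature rule}. Mark with $+$ the letters on which $f_i$ acts and with $-$ those on which $e_i$ acts, and repeatedly cancel adjacent marks $+-$. What remains is $-^{\varepsilon_i}+^{\varphi_i}$. Then $f_i$ changes the letter at the leftmost remaining $+$, and $e_i$ the letter at the rightmost remaining $-$.

A \emph{column} is a set of letters, read in increasing order, and $\otimes$ denotes concatenation. A tableau $T$ is identified with its word $w(T)=C_1\otimes\dots\otimes C_k$, where $C_1$ is the rightmost column. Let $T_\lambda$ be the tableau of shape $\lambda$ whose $r$-th row is filled with $r$. We use three standard facts.

\begin{itemize}
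\item[(F1)] \cite{KN} The set $\KN(\lambda,n)$ of Kashiwara--Nakashima (KN) tableaux of shape $\lambda$ is the component of $T_\lambda$ in type $C_n$, and is isomorphic to $\B(\lambda)$. In type $A_{m-1}$ the same holds for the set $\SSYT(\lambda,m)$ of semi-standard tableaux.
\item[(F2)] \cite{BS} In type $A$, Schensted column insertion $w\mapsto P(w)$ is a weight-preserving strict morphism. The recording tableau $Q(w)$ is constant on components, and reverse insertion recovers $w$ from $P(w)$ and $Q(w)$.
\item[(F3)] A jeu de taquin slide into a given inner corner is a weight-preserving isomorphism from a component of skew tableaux onto a component of skew tableaux, all of one shape. Its inverse is the reverse slide. Repeated slides lead to a straight tableau $\rect(w)$ that depends only on the word $w$ of the initial tableau. This holds for semi-standard tableaux \cite{BS}, and for KN tableaux with the slides of Sheats \cite{Sh}, \cite[Theorem 6.3.8, Corollary 6.3.9]{Le}.
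\end{itemize}
The symplectic case of (F3) is used only for the statement about symplectic jeu de taquin.

\section{Virtualization}\label{sec:virt}

\subsection{Columns and brackets}
Write a column $C\subseteq\mathcal C_n$ as $\langle A,D\rangle$, where
\[
A=\{j\in[n]: j\in C\},\qquad D=\{j\in[n]:\bar j\notin C\}.
\]
Let $i<n$. The letters $\overline{i+1},\bar i$ of $C$ leave the same uncanceled sign as the letters $i,i+1$ of $D$, and changing $\overline{i+1}$ to $\bar i$ in $C$ changes $i$ to $i+1$ in $D$. So on a word $\langle A_1,D_1\rangle\otimes\dots\otimes\langle A_m,D_m\rangle$,
\begin{equation}\label{dictionary}
\begin{aligned}
f_i&\ \text{ acts on }\ A_1\otimes D_1\otimes\dots\otimes A_m\otimes D_m,\\
f^A_i&\ \text{ acts on }\ A_1\otimes\dots\otimes A_m,\\
f^A_{2n-i}&\ \text{ acts on }\ D_1\otimes\dots\otimes D_m,
\end{aligned}
\end{equation}
each as the $i$-th operator of type $A_{n-1}$ and with the same string lengths.

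The \emph{code} of a pair $A\otimes D$ of subsets of $[n]$ is the word $c_1\cdots c_n$ with
\[
c_j=\bu\ \text{ if } j\in A\cap D,\quad
c_j=\lp\ \text{ if } j\in D\setminus A,\quad
c_j=\rp\ \text{ if } j\in A\setminus D,\quad
c_j=\ci\ \text{ otherwise}.
\]
Match the brackets in the usual way, and let $U$ be the set of positions of the unmatched opening brackets. Turning these into closing brackets defines the map
\[
R(A\otimes D)=(A\cup U)\otimes(D\setminus U).
\]

\begin{lemma}\label{lem:R}
The map $R$ is a strict morphism of crystals of type $A_{n-1}$.
\end{lemma}

\begin{proof}
The operator $f_i$ sees and changes only $c_ic_{i+1}$. By the signature rule its nontrivial strings are
\begin{equation}\label{strings}
\bu\ci\ \longrightarrow\ \lp\rp\ \longrightarrow\ \ci\bu,\qquad\quad
\bu\beta\ \longrightarrow\ \beta\bu,\qquad\quad
\beta\ci\ \longrightarrow\ \ci\beta,
\end{equation}
where $\beta$ is either bracket. Each arrow creates or deletes an adjacent matched pair, or moves a bracket past a symbol that is not a bracket. Neither affects which of the brackets are unmatched, so $R$ maps each of these strings, arrow by arrow, onto another.

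The remaining pairs $\bu\bu$, $\ci\ci$, $\lp\lp$, $\rp\rp$, $\rp\lp$ are killed by $e_i$ and $f_i$, and $R$ preserves this list. Indeed, it could leave the list only by turning $\lp\lp$ into $\lp\rp$, and if the first of two adjacent opening brackets is matched, then so is the second.
\end{proof}

\subsection{The Baker embedding}
\begin{definition}
For a column $C=\langle A,D\rangle$ put
\begin{equation}\label{psi}
\psi(C)=\langle A,\;A\cup U\rangle\otimes\langle D,\;D\setminus U\rangle .
\end{equation}
For $T=C_1\otimes\dots\otimes C_k\in\KN(\lambda,n)$ put $\Psi(T)=\psi(C_1)\otimes\dots\otimes\psi(C_k)$ and $E(T)=P(\Psi(T))$.
\end{definition}

Let $\lambda^A$ be the partition with two columns, of heights $h$ and $2n-h$, for each column of height $h$ in $\lambda$. For $i\in[n]$ let $F_i=f^A_if^A_{2n-i}$, so that $F_n=(f_n^A)^2$. Let $\gamma_i=1$ for $i<n$ and $\gamma_n=2$.

\begin{proposition}[Baker]\label{prop:baker}
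The map $E$ is an injection of $\KN(\lambda,n)$ into $\SSYT(\lambda^A,2n)$ with $E(T_\lambda)=T_{\lambda^A}$. For $i\in[n]$ and $a\in\{i,2n-i\}$,
\begin{equation}\label{aligned}
Ef_i=F_iE,\qquad \varepsilon^A_aE=\gamma_i\varepsilon_i,\qquad \varphi^A_aE=\gamma_i\varphi_i .
\end{equation}
\end{proposition}

\begin{proof}
By (F2) it is enough to prove \eqref{aligned} with $\Psi$ in place of $E$. Write $C_s=\langle A_s,D_s\rangle$.

Let $i<n$, and put $x=\bigotimes_s(A_s\otimes D_s)$. By \eqref{psi}, the first coordinates of the columns of $\Psi(T)$ spell $x$, and the second coordinates spell $R^{\otimes k}(x)$. By \eqref{dictionary}, both $f_i$ on $T$ and $f_i^A$ on $\Psi(T)$ act on $x$, while $f^A_{2n-i}$ acts on $R^{\otimes k}(x)$. Since $R^{\otimes k}$ is a strict morphism, \eqref{aligned} follows.

Let $i=n$. An opening bracket in position $n$ is unmatched, so the letters $n,\bar n$ of $C$ and of $\psi(C)$ are, in reading order,
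\[
\begin{array}{c|cccc}
c_n&\bu&\ci&\rp&\lp\\ \hline
C&n&\bar n&n\bar n&\text{none}\\
\psi(C)&nn&\bar n\bar n&n\bar n&n\bar n
\end{array}
\]
After canceling each $n\bar n$ shown here, the $n$-signature of $\Psi(T)$ is that of $T$ with every sign written twice. So the string lengths double, and if $f_n$ acts on $C_s$, then $(f_n^A)^2$ changes the two letters $n$ of $\psi(C_s)$ to $\bar n$. On the other side, $f_n$ changes the last symbol of the code of $C_s$ from $\bu$ to $\ci$. This leaves $U$ unchanged and deletes $n$ from all four sets in \eqref{psi}, which has the same effect on $\psi(C_s)$. This proves \eqref{aligned}.

For $C=[h]$ we have $A=[h]$, $D=[n]$ and $U=[h+1,n]$, so $\psi(C)=[h]\otimes[2n-h]$. Thus $\Psi(T_\lambda)$ is a highest weight word of weight $\lambda^A$, and $E(T_\lambda)=T_{\lambda^A}$. By (F1) and \eqref{aligned}, every $\Psi(T)$ lies in the component of $\Psi(T_\lambda)$. Hence $E(T)$ has shape $\lambda^A$, and $Q_\lambda=Q(\Psi(T))$ does not depend on $T$. Reverse insertion along $Q_\lambda$ recovers $\Psi(T)$ from $E(T)$. The heights of its columns depend only on $\lambda$, and their unbarred letters are $A_1,D_1,\dots,A_k,D_k$. This computes $E^{-1}$.
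\end{proof}

\begin{remark}
The conditions $E(T_\lambda)=T_{\lambda^A}$ and $Ef_i=F_iE$ determine $E$. So $E$ is the map of \cite{Ba,ATT}, and, taking $\lambda$ to be one column, $\psi$ is Baker's virtual split.
\end{remark}

\section{Partial Sch\"utzenberger--Lusztig involutions and algorithms}\label{sec:xi}

\subsection{Transporting an involution}
\begin{lemma}\label{lem:transport}
Let $\phi\colon\B\to\B'$ be a map between normal crystals, possibly of different types, and let $J$ and $J'$ be sets of nodes for $\B$ and $\B'$. For each $j\in J$, let $F_j$ be a product of commuting operators $f_a$ of $\B'$ with $a\in J'$. Assume that
\begin{enumerate}
\item[(i)] $\phi f_j=F_j\phi$ for $j\in J$;
\item[(ii)] $\phi$ sends $J$-highest elements to $J'$-highest ones, and $J$-lowest elements to $J'$-lowest ones;
\item[(iii)] applying $\theta_{J'}$ to the indices of $F_j$ gives $F_{\theta_J(j)}$.
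\end{enumerate}
Then $\phi\,\xi_J=\xi_{J'}\phi$. In particular, strict morphisms of $J$-crystals commute with $\xi_J$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the highest and lowest elements of a $J$-component. By (i), $\phi(u)$ and $\phi(v)$ lie in one $J'$-component, and by (ii) they are its highest and lowest elements. So the identity holds at $u$.

Suppose that it holds at $b$. Let $b'=f_jb\ne0$ and $l=\theta_J(j)$. By \eqref{xi} we have $\xi_Jb=f_l\,\xi_Jb'$, and by (i) we have $\phi b'=F_j\phi b$. Applying $\phi$ to the first equality and $\xi_{J'}$ to the second, and using (i), \eqref{xi} and (iii), we get
\[
\phi\,\xi_Jb=F_l(\phi\,\xi_Jb'),\qquad \xi_{J'}\phi\, b=F_l(\xi_{J'}\phi\, b').
\]
The left sides agree, and $F_l$ is injective where it is nonzero. So the identity holds at $b'$, and by induction on the whole component.
\end{proof}

\subsection{Reversal in types $A$ and $C$}
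We treat two cases together. In the first, $T$ is semi-standard, $J=[p,q]$ and $\mathcal A=\{p,\dots,q+1\}$. In the second, $T$ is a KN tableau, $J=[p,n]$ and $\mathcal A=\{p,\dots,n,\bar n,\dots,\bar p\}$. After subtracting $p-1$ from the labels, $\mathcal A$ is the standard alphabet for the diagram $J$, and all slides are performed over this alphabet.

Every word is the word of an antidiagonal skew tableau, with one box in each row and column. Such a tableau is both semi-standard and KN. So by (F3), $\rect$ is a strict morphism defined on all words. Let $x\mapsto x^*$ be the order-reversing involution of $\mathcal A$, and put $(x_1\cdots x_N)^\#=x_N^*\cdots x_1^*$. The \emph{evacuation} of a straight tableau $S$ is $\evac(S)=\rect(w(S)^\#)$. Since $w(S)^\#$ is the word of $S$ rotated by a half turn and starred, this is Sch\"utzenberger's operation in type $A$ and Santos' in type $C$.

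Let $T_{\mathcal A}$ be the skew tableau formed by the entries of $T$ in $\mathcal A$. In type $A$ put $\widetilde T=T_{\mathcal A}$. In type $C$, where $T_{\mathcal A}$ need not be KN over $\mathcal A$, let $\widetilde T$ be the antidiagonal tableau with the same word.

\begin{definition}
To obtain $\rev_J(T)$, rectify $\widetilde T$, evacuate the result, undo the slides in the opposite order, and write the word so obtained into the cells of $T_{\mathcal A}$.
\end{definition}

\begin{proposition}\label{prop:reversal}
In both cases, $\rev_J=\xi_J$.
\end{proposition}

\begin{proof}
The $\theta_J(j)$-signature of $w^\#$ is the $j$-signature of $w$ read backwards with the signs exchanged. So $\#$, and hence $\evac$, satisfies \eqref{xi}. Both act on weights by $w_0^J$. Therefore $\evac$ sends the lowest tableau of shape $\nu$ to a highest tableau of weight $\nu$, which is $T_\nu$. It thus preserves each component, and $\evac=\xi_J$ on straight tableaux over $\mathcal A$.

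The operators indexed by $J$ see only the word of $T_{\mathcal A}$ and keep its cells. So $\rho(T)=\rect(\widetilde T)$ is a strict morphism of $J$-crystals, and Lemma~\ref{lem:transport} gives $\rho(\xi_JT)=\evac\rho(T)$. As $T$ and $\xi_JT$ lie in one $J$-component, (F3) shows that their rectifications pass through the same shapes. Undoing the slides on $\evac\rho(T)$ therefore returns the word of $(\xi_JT)_{\mathcal A}$. The entries outside $\mathcal A$ are the same in $T$ and $\xi_JT$.
\end{proof}

\begin{remark}\label{rem:colors}
The algorithm of \cite[Section 9.2]{ATT} keeps the shape of $T_{\mathcal A}$, contracts its non-admissible columns and then slides, recording each move with colored letters in order to undo it. Contractions are also crystal isomorphisms \cite[Proposition 3.2.4, Corollary 3.2.5]{Le}. There is only one isomorphism from a $J$-component onto a crystal $\KN(\nu,n-p+1)$, since the highest element determines it. So these moves compute the same $\rho$ and the same inverse, and Proposition~\ref{prop:reversal} proves that version of the algorithm too.
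\end{remark}

\section{The cactus group action and its virtualization}\label{sec:action}

For $J\subseteq[n]$ put $\hat J=J\cup\{2n-j:j\in J\}$, a set of nodes of $A_{2n-1}$.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition with at most $n$ parts.
\begin{enumerate}
\item[(a)] For every $J\subseteq[n]$, connected or not, $E\,\xi_J=\xi^A_{\hat J}\,E$ on $\KN(\lambda,n)$. In particular $\xi^A_{\hat J}$ preserves the image of $E$, and \eqref{main1} and \eqref{main2} hold.
\item[(b)] On $\KN(\lambda,n)$, the involution $\xi_{[p,n]}$ is the symplectic reversal $\rev_{[p,n]}$.
\item[(c)] The assignments $s_J\mapsto\xi_J$ and $s_J\mapsto\xi^A_{\hat J}$ define actions of $\Jsp$ on $\KN(\lambda,n)$ and on every $\SSYT(\mu,2n)$, and $E$ is equivariant.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:transport} to $E$, with $J'=\hat J$ and $F_j=f^A_jf^A_{2n-j}$. Conditions (i) and (ii) are contained in \eqref{aligned}. Condition (iii) follows from
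\begin{equation}\label{theta}
\theta_{\hat J}\{j,\,2n-j\}=\{\theta_J(j),\,2n-\theta_J(j)\}\qquad(j\in J),
\end{equation}
which we check on each component of $J$. On a component $[p,q]$ with $q<n$, the map $\theta_J$ reverses $[p,q]$, and $\theta_{\hat J}$ reverses each of $[p,q]$ and $[2n-q,2n-p]$. On a component $[p,n]$, the map $\theta_J$ is the identity, and $\theta_{\hat J}$ is $a\mapsto2n-a$. Formulas \eqref{main1} and \eqref{main2} now follow from \eqref{product} and the type $A$ case of Proposition~\ref{prop:reversal}.

(b) This is the type $C$ case of Proposition~\ref{prop:reversal}.

(c) Let $\B$ be any normal crystal and $K\subseteq J$ any sets of nodes. Reversing all arrows of $\B$ gives a normal crystal with the same involutions, because \eqref{xi} is symmetric in $e$ and $f$. The map $\xi_J$ from $\B$ to this crystal carries $k$-arrows to $\theta_J(k)$-arrows for $k\in K$, and $\theta_J\colon K\to\theta_J(K)$ is an isomorphism of diagrams. So Lemma~\ref{lem:transport} gives $\xi_J\xi_K=\xi_{\theta_J(K)}\xi_J$. Together with $\xi_J^2=1$ and \eqref{product}, this proves \eqref{c1}--\eqref{c3} for the $\xi_J$.

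The same three identities in type $A_{2n-1}$ prove the relations for the $\xi^A_{\hat J}$. Indeed, $\theta_{\hat J}(\hat K)=\widehat{\theta_J(K)}$ by \eqref{theta}, and $\hat J,\hat K$ are disjoint and not joined by an edge whenever $J,K$ are. Equivariance is (a).
\end{proof}

\begin{example}
Let $n=3$, $J=[1,2]$ and $T=\{2,\bar2\}=\langle\{2\},\{1,3\}\rangle$. The code is $\lp\rp\lp$, so $U=\{3\}$ and $\psi(T)=\{2,\bar1\}\otimes\{1,3,\bar3,\bar2\}$. Reversing the unbarred and the barred entries gives
\[
E(T)=\begin{matrix}1&2\\3&\bar1\\ \bar3&\\ \bar2&\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}1&3\\2&\bar2\\ \bar3&\\ \bar1&\end{matrix}\;.
\]
The unbarred letters of the new columns are $A=\{3\}$ and $D=\{1,2\}$. Hence $\xi_{[1,2]}(T)=\{3,\bar3\}$.
\end{example}

\section{The type $C_n$ Berenstein--Kirillov group}\label{sec:bk}

Following \cite{ATT}, let $\mathcal{BK}^{C_n}$ be the group of permutations of $\bigsqcup_\lambda\KN(\lambda,n)$ generated by the $\xi_{[1,i]}$ with $i<n$ and the $\xi_{[i,n]}$ with $i\le n$. In $\Jsp$ write $s_i=s_{\{i\}}$ and $q_i=s_{[1,i]}$, with the convention $s_\emptyset=1$. Put
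\[
t_i=q_{i-1}q_iq_{i-1}q_{i-2}\quad(1\le i<n),\qquad t_n=s_n .
\]
The images of these elements are the first $n$ symplectic Bender--Knuth involutions of \cite{ATT}.

\begin{corollary}
The map $s_J\mapsto\xi_J$ is an epimorphism $\Jsp\to\mathcal{BK}^{C_n}$. The relations
\[
(t_1t_2)^6=1\quad(n\ge3),\qquad (t_{n-1}\cdots t_2t_1t_2\cdots t_{n-1}t_n)^4=1\quad(n\ge2)
\]
hold in $\mathcal{BK}^{C_n}$, and neither holds in $\Jsp$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}(c), because $s_{[i,j]}=q_jq_{j-i+1}q_j$ for $j<n$.

We now compute in $\Jsp$. For $i<n$ we have $q_{i-1}t_iq_{i-1}=q_is_{[2,i-1]}$, a product of commuting involutions, so $t_i^2=1$. By induction, $t_i\cdots t_1=q_{i-1}q_i$. Hence $(t_1t_2)^2=(q_2s_1)^2=s_2s_1$ for $n\ge3$, and
\[
t_{n-1}\cdots t_1\cdots t_{n-1}t_n=(q_{n-2}q_{n-1})\,s_1\,(q_{n-1}q_{n-2})\,s_n=q_{n-2}\,(s_{n-1}s_n)\,q_{n-2}.
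\]
The two relations are therefore equivalent to $(s_2s_1)^3=1$ and $(s_{n-1}s_n)^4=1$. These hold in $\mathcal{BK}^{C_n}$: the map $\xi_{\{i\}}$ reflects each $i$-string, and by Kashiwara \cite[Section 7]{Ka94} these reflections define an action of the Weyl group $W$.

To see that they fail in $\Jsp$, we use a small version of a construction from \cite{DJS,Mo}. Let $G$ be generated by involutions $g_r$, one for each reflection $r\in W$. We impose that $g_r$ and $g_{r'}$ commute when the plane spanned by the roots of $r$ and $r'$ contains no other roots. The group $W$ acts on $G$ by conjugating the indices. With $r_i$ the simple reflections, send
\[
s_i\mapsto g_{r_i}r_i,\qquad s_J\mapsto w_0^J\quad(|J|\ge2)
\]
in $G\rtimes W$. This respects \eqref{c1}--\eqref{c3}, because $g_{r_i}$ and $g_{r_j}$ commute for non-adjacent nodes, and $w_0^J$ conjugates $r_i$ to $r_{\theta_J(i)}$ if $i\in J$ and to $r_i$ if $i$ is neither in $J$ nor adjacent to it.

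If $r_ir_j$ has order $m\ge3$, then $(s_is_j)^m$ maps to the product of the $2m$ generators indexed by $r_i,\ r_ir_jr_i,\ r_ir_jr_ir_jr_i,\dots$, in which neighbors are distinct. No commutation is imposed among the $m$ generators belonging to $\langle r_i,r_j\rangle$. Killing all other generators thus maps $G$ onto a free product of $m$ groups of order two. There our product is a nonempty reduced word, so it is not the identity.
\end{proof}

\section{Final remarks}

For $J\subseteq[n-1]$ even the brackets can be dispensed with. By \eqref{dictionary} and Lemma~\ref{lem:transport}, $\xi_J(T)$ is found by applying the involution $\xi_J$ of type $A_{n-1}$ to the word $A_1\otimes D_1\otimes\dots\otimes A_k\otimes D_k$.

The paper \cite{ATT} also contains two injectivity statements, for the folding homomorphism $\Jsp\to J_{\mathfrak{sl}(2n,\mathbb C)}$ and for the comparison of $\mathcal{BK}^{C_n}$ with its virtual counterpart. They play no part in the description of the action, and we neither use nor reprove them.

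\begin{thebibliography}{99}

\bibitem{AGHT} O. Azenhas, N. Gonz\'alez, D. Huang and J. Torres, \emph{Keys and evacuation via virtualization}, arXiv:2409.12666.

\bibitem{ATT} O. Azenhas, M. Tarighat Feller and J. Torres, \emph{Symplectic cacti, virtualization and Berenstein--Kirillov groups}, arXiv:2207.08446.

\bibitem{Ba} T. H. Baker, \emph{Zero actions and energy functions for perfect crystals}, Publ. Res. Inst. Math. Sci. 36 (2000), 533--572.

\bibitem{BSS} G. Benkart, F. Sottile and J. Stroomer, \emph{Tableau switching: algorithms and applications}, J. Combin. Theory Ser. A 76 (1996), 11--43.

\bibitem{BS} D. Bump and A. Schilling, \emph{Crystal Bases: Representations and Combinatorics}, World Scientific, 2017.

\bibitem{DJS} M. Davis, T. Januszkiewicz and R. Scott, \emph{Fundamental groups of blow-ups}, Adv. Math. 177 (2003), 115--179.

\bibitem{Ha} I. Halacheva, \emph{Skew Howe duality for crystals and the cactus group}, arXiv:2001.02262.

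\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov and A. Weekes, \emph{Crystals and monodromy of Bethe vectors}, Duke Math. J. 169 (2020), 2337--2419.

\bibitem{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. 132 (2006), 191--216.

\bibitem{HeK} T. Heo and J.-H. Kwon, \emph{Combinatorial Howe duality of symplectic type}, arXiv:2008.05093.

\bibitem{Ka94} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994), 383--413.

\bibitem{Ka96} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. 194 (1996), 177--186.

\bibitem{KN} M. Kashiwara and T. Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra 165 (1994), 295--345.

\bibitem{Kw} J.-H. Kwon, \emph{Lusztig data of Kashiwara--Nakashima tableaux in types $B$ and $C$}, arXiv:1610.02640.

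\bibitem{Le} C. Lecouvey, \emph{Schensted-type correspondence, plactic monoid and jeu de taquin for type $C_n$}, J. Algebra 247 (2002), 295--331.

\bibitem{Mo} J. Mostovoy, \emph{The pure cactus group is residually nilpotent}, Arch. Math. 113 (2019), 229--235.

\bibitem{NY} A. Nakayashiki and Y. Yamada, \emph{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. 3 (1997), 547--599.

\bibitem{OSS} M. Okado, A. Schilling and M. Shimozono, \emph{Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$}, Represent. Theory 7 (2003), 101--163.

\bibitem{PS} J. Pan and T. Scrimshaw, \emph{Virtualization map for the Littelmann path model}, Transform. Groups 23 (2018), 1045--1061.

\bibitem{Sa} J. M. Santos, \emph{Symplectic keys and Demazure atoms in type $C$}, Electron. J. Combin. 28(2) (2021), Paper 2.29.

\bibitem{Sh} J. T. Sheats, \emph{A symplectic jeu de taquin bijection between the tableaux of King and of De Concini}, Trans. Amer. Math. Soc. 351 (1999), 3569--3607.

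\bibitem{To} J. Torres, \emph{The virtual cactus group and Littelmann paths}, arXiv:2302.11560.

\end{thebibliography}

\end{document}
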